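# A short proof of the Fox–Keevash–Sudakov theorem on digraphs without short cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox, Keevash and Sudakov proved that a digraph with no directed cycle of length at most $r$, where $r\ge3$, can be made acyclic by deleting at most $800\gamma/r^2$ edges, where $\gamma$ is the number of non-adjacent pairs of vertices. We give a self-contained one-page proof, based on a breadth-first search from a vertex of maximum indegree. It replaces $800$ by $25$ for all $r\ge 3$, and by $\pi^2+o(1)$ as $r\to\infty$.

## 1. Introduction

Digraphs are finite and have no loops or parallel edges. A digraph $G$ is *$r$-free* if it has no directed cycle of length at most $r$. Let $\beta(G)$ be the least number of edges whose deletion makes $G$ acyclic, and let $\gamma(G)$ be the number of unordered pairs of non-adjacent vertices. For disjoint vertex sets $S$ and $T$, let $e(S,T)$ be the number of edges from $S$ to $T$, and let $\gamma(S,T)$ be the number of non-adjacent pairs with one vertex in each set.

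### Previous results

Chudnovsky, Seymour and Sullivan [4] proved that $\beta(G)\le\gamma(G)$ for $3$-free $G$. The factor $1$ was lowered to $0.88$ by Dunkum, Hamburger and Pór [5], and to $0.8616$ by Chen, Karson, Liu and Shen [3]. The latter is still the best known for $r=3$ (see [2]).

Sullivan [10] conjectured that every $r$-free digraph with $r\ge 3$ satisfies
$$\beta(G)\le \frac{2\gamma(G)}{(r+1)(r-2)}.$$
Liang and Xu [9] proved that $\beta(G)\le\gamma(G)/(r-2)$. Better bounds for $r=4,5$ are recorded in [8, Section 3], and the problem was also studied by Golowich [7]. The correct order of magnitude is given by the main theorem of Fox, Keevash and Sudakov.

**Theorem A** ([6, Theorem 1.1]). *For $r\ge3$, every $r$-free digraph $G$ satisfies $\beta(G)\le 800\gamma(G)/r^2$.*

The proof in [6] is the only published proof of Theorem A that I know of. For a digraph on $n$ vertices, it has four parts.

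1. An expansion theorem and a first induction handle the case $\gamma\ge n^2/16$.
2. For $\gamma<n^2/16$, two lemmas find a vertex of large indegree, outdegree and total degree. A second expansion argument then gives a sparse cut with both sides of linear size.
3. A second induction, closed by a calculus estimate, proves the strengthened bound $\beta\le800r^{-2}(\gamma-\gamma^2/n^2)$.
4. The theorem of [4] is quoted for $r\le20$.

### What is new

Put
$$c_3=2,\qquad c_r=\tan^2\frac{\pi}{2\lfloor r/2\rfloor}\quad(r\ge4).$$

**Theorem 1.** *Let $r\ge3$, and let $G$ be an $r$-free digraph with at least two vertices. Then $V(G)$ has a partition into nonempty sets $S,T$ such that*
$$e(S,T)\le c_r\,\gamma(S,T).$$

An immediate induction gives Theorem A with a better constant.

**Theorem 2.** *For $r\ge3$, every $r$-free digraph $G$ satisfies*
$$\beta(G)\le c_r\,\gamma(G)\le \frac{25\,\gamma(G)}{r^2}.$$

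Note that $c_r=(\pi^2+o(1))/r^2$. The proof needs no case distinction on density, no balance condition on the cut and no strengthened induction hypothesis. It quotes no earlier result.

Several ingredients are borrowed. Charging the edges of a cut to the non-adjacent pairs across it is the induction scheme of [4] and [9]. Bounding the edges leaving a ball by the product of two consecutive layer sizes comes from [6]. The argument for $r=3$ is a standard one from work on the Caccetta–Häggkvist conjecture [1].

The new step is to centre the ball at a vertex of maximum indegree $\Delta$. The single number $m=n-\Delta$ then controls both sides of the desired inequality. Some ball $S$ has only $O(r^{-2})\cdot|S|(m-|S|)$ outgoing edges, while every partition satisfies $e(S,T)+\gamma(S,T)\ge |S|(m-|S|)$.

## 2. The proof

We use one elementary inequality: for all real $x,y,z$,
$$(\sin^2y-\sin^2x)(\sin^2z-\sin^2y)\le \sin^2y\,\cos^2y\,\sin^2(z-x).\tag{1}$$
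This is just
$$(a^2-b^2)(c^2-d^2)=(ac-bd)^2-(ad-bc)^2\le(ac-bd)^2$$
with $a=\sin y\cos x$, $b=\cos y\sin x$, $c=\cos y\sin z$ and $d=\sin y\cos z$.

**Proof of Theorem 1.** Let $n=|V(G)|$. We specify $S$ and let $T$ be its complement. If some vertex $v$ has outdegree $0$, take $S=\{v\}$. So assume that all outdegrees are positive.

*Suppose that $r\ge4$.* Put $k=\lfloor r/2\rfloor$ and $\varphi=\pi/(2k)\le\pi/4$. Let $v$ be a vertex of maximum indegree $\Delta\ge1$, and put $m=n-\Delta$. Let $B_i$ be the set of vertices reachable from $v$ by a directed path with at most $i$ edges, let $B_{-1}=\emptyset$, and put $b_i=|B_i|$.

As $G$ has no directed cycle of length at most $2k$, none of the $\Delta$ inneighbours of $v$ lies in $B_{2k-1}$. Hence
$$0=b_{-1}<b_0\le b_1\le\dots\le b_{2k-1}\le m<n .$$
Write these numbers as $b_i=m\sin^2\theta_i$ with $\theta_i\in[0,\pi/2]$. The $k$ differences $\theta_{i+1}-\theta_{i-1}$, for $i=0,2,\dots,2k-2$, are nonnegative and have sum at most $\pi/2$. Choose such an $i$ with $\theta_{i+1}-\theta_{i-1}\le\varphi$, and let $S=B_i$. Both $S$ and $T$ are nonempty.

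Every edge from $S$ to $T$ goes from $B_i\setminus B_{i-1}$ to $B_{i+1}\setminus B_i$. So, by (1),
$$e(S,T)\le(b_i-b_{i-1})(b_{i+1}-b_i)\le m^2\sin^2\theta_i\cos^2\theta_i\,\sin^2\varphi=|S|(m-|S|)\sin^2\varphi.\tag{2}$$
On the other hand, $G$ has no $2$-cycles and at most $\Delta|S|$ edges enter $S$, so
$$e(S,T)+\gamma(S,T)=|S||T|-e(T,S)\ge|S|(n-|S|-\Delta)=|S|(m-|S|).\tag{3}$$
Together, (2) and (3) give $e(S,T)\le\big(e(S,T)+\gamma(S,T)\big)\sin^2\varphi$. This rearranges to $e(S,T)\le\gamma(S,T)\tan^2\varphi$, as required.

*Suppose that $r=3$.* Let $v$ be a vertex of minimum outdegree $d\ge 1$, with outneighbourhood $N$. As $N$ spans at most $\binom d2$ edges, some $u\in N$ has fewer than $d/2$ outneighbours in $N$. It therefore has more than $d/2$ outneighbours outside $N$. Since $G$ is $3$-free, none of these is $v$ or an inneighbour of $v$, so all of them are non-adjacent to $v$. Thus $S=\{v\}$ satisfies $e(S,T)=d\le2\gamma(S,T)$. $\square$

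**Proof of Theorem 2.** We use induction on the number of vertices, the case of at most one vertex being trivial. Take $S,T$ from Theorem 1. A directed cycle lies inside $S$, lies inside $T$, or uses an edge from $S$ to $T$. The induced subdigraphs $G[S]$ and $G[T]$ are $r$-free, so
$$\beta(G)\le\beta(G[S])+\beta(G[T])+e(S,T)\le c_r\big(\gamma(G[S])+\gamma(G[T])+\gamma(S,T)\big)=c_r\gamma(G).$$

It remains to check that $c_r\le25/r^2$. We have $c_3=2<25/9$. For $r\ge4$, put $k=\lfloor r/2\rfloor\ge2$, so that $r\le 2k+1\le 5k/2$. By convexity, $\tan t\le4t/\pi$ on $[0,\pi/4]$. Hence $\sqrt{c_r}\le2/k\le5/r$. $\square$

## 3. Remarks

**The substitution.** We want a ball whose layer sizes are small compared with $\sqrt{b(m-b)}$, where $b$ is the size of the ball. The substitution $b=m\sin^2\theta$ turns $db/\sqrt{b(m-b)}$ into $2\,d\theta$. This is why the radius can be chosen by pigeonhole.

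**The auxiliary results of [6].** Since $\gamma(G)\le n^2/2$, Theorem 2 gives $\beta(G)\le c_rn^2/2\le12.5\,n^2/r^2$ for $r\ge3$. Corollary 1.3 of [6] has the constant $25$ here, and its authors remark that more work would give $8+o(1)$. Our constant tends to $\pi^2/2<5$.

The expansion theorem [6, Theorem 1.2] also follows. Let $r\ge4$, and let $v$ be a vertex of an arbitrary digraph on $n\ge2$ vertices that lies on no directed cycle of length at most $r$. If $v$ has an inneighbour, the derivation of (2) applies with $m=n-1$. It gives a partition into nonempty sets with
$$e(S,T)\le|S||T|\sin^2\varphi<\frac{25n}{r^2}\min\{|S|,|T|\}.$$
If $v$ has no inneighbour, the same bound holds with $T=\{v\}$.

**Sharpness.** In the directed cycle of length $r+1$, every partition into nonempty sets has $e(S,T)\ge1$ and $\gamma(S,T)\le(r+1)^2/4$. So the constant in Theorem 1 cannot be smaller than $4/(r+1)^2$, and $c_r$ is optimal up to a factor $\pi^2/4+o(1)$. Theorem 2 is within a factor $\pi^2/2+o(1)$ of Sullivan's conjecture, which we do not prove.
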